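# Product Codes with Random Components: Optimal Finite-Length Scaling over Binary Memoryless Symmetric Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of two random binary linear codes is analyzed under maximum-likelihood decoding over an arbitrary binary memoryless symmetric channel. Both component rates lie strictly between the capacity and one, so neither rows nor columns can be decoded on their own. At blocklength $N$, a gap to capacity of order $N^{-1/2}$ is shown to suffice for any fixed block error probability. This order is optimal among all codes. When the aspect ratio of the array grows, however slowly, the normal approximation is attained with the exact channel dispersion. With an outer code of rate tending to one, the product code comes within $O(\log N)$ information bits of the best possible code, square arrays included. The analysis uses no weight enumerators. It rests on a monotonicity property of linear codes over the binary symmetric channel and on the entropic polynomial Freiman–Ruzsa theorem.

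## I. Introduction

Product codes go back to Elias [1] and are widely used with iterative decoders [2]. Their distance properties are poor: relative distances multiply, and so do the multiplicities of minimum-weight words. Coşkun, Liva, Graell i Amat, Lentmaier and Pfister [3] studied successive cancellation (list) decoding of single parity-check (SPC) product codes and compared them with finite-length benchmarks. They found a short product code to be $1.7$ dB from the random coding union bound, and reduced the gap to $0.7$ dB with a high-rate outer code. Their maximum-likelihood (ML) analysis uses weight enumerators, which are available only for small constructions. It leaves open whether the product structure itself forces a finite-length loss.

The benchmark is the normal approximation [4]. Over a binary memoryless symmetric (BMS) channel with capacity $C$ and dispersion $V$, the best code of length $N$ and block error probability $P_e$ carries

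$$NC-\sqrt{NV}\,Q^{-1}(P_e)+O(\log N) \tag{1}$$

information bits, where $Q$ is the Gaussian tail function.

Earlier results on product codes concern the first term of (1). A sequence of SPC product codes achieves the capacity of the binary erasure channel (BEC) under bit-wise decoding (see [3], [5]). Products of Reed–Muller (RM) codes achieve capacity on noisy channels [6], [7]. Closest to the present work, Pfister, Sprumont and Zémor [8] proved that the product of two capacity-achieving codes with superlogarithmic distance, random codes in particular, achieves the BEC capacity.

The second term has been approached for other structured families. RM codes have gap $N^{-1/2+o(1)}$ on the BEC [9], and polar codes with large kernels have gap $N^{-1/2+\epsilon}$ on BMS channels [10]. Random concatenated codes are also known to perform like random codes under ML decoding [11]. In a product code, however, one row code is shared by all rows and one binary column code by all columns. The probability that an array is a codeword then depends strongly on its rank.

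In this paper, we prove three results for the product of two uniformly random linear codes. They hold on every BMS channel and for every split of the rate into two factors below one, provided that neither side of the array is exponentially longer than the other.

1. A gap to capacity of $O(\log(1/P_e)/\sqrt N)$ suffices. Hence product codes, including square ones, have the optimal scaling exponent $2$ (Theorem 4(a)).
2. If the aspect ratio tends to infinity, the first two terms of (1) are attained (Theorem 4(b)).
3. For every shape, a random outer code with $O(\sqrt N\log N)$ parity bits gives all of (1) (Theorem 5).

The proof adds rows one at a time and tracks how much of the capacity is wasted. In this ensemble, the sum of two new rows is distributed like a single new row. By the theorem of Gowers, Green, Manners and Tao [12], the decoder's uncertainty about a new row is therefore close to uniform on a coset of a subcode of the row code. We show that every proper nonzero subcode receives more than its proportional share of the capacity. As a result, waste spreads more slowly than the decoding threshold moves. The theorem of [12] was first applied to capacity problems by Abbe, Sandon, Shashkov and Viazovska [13], in their study of RM codes.

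Section II contains preliminaries. Section III studies the subcodes of the row code, and Section IV derives and solves the row-by-row recursion. The results on ML decoding are in Section V, and Section VI concludes.

## II. Preliminaries

### A. Notation

Logarithms are binary, $h$ is the binary entropy function, and $x_\pm=\max\{\pm x,0\}$. Fix a BMS channel $W$ with capacity $C\in(0,1)$ and Bhattacharyya parameter $Z<1$. Let $\bar W$ be its output law under a uniform input.

The information density is $\iota(x;y)=\log\frac{dW(\cdot|x)}{d\bar W}(y)$. Its law under $W(\cdot|x)$ does not depend on $x$, and has mean $C$ and variance $V>0$. Moreover, $\iota\le1$ and $\Pr(\iota\le -z)\le2^{-z}$.

For a distribution $P$ on $\mathbb F_2^n$, let $I(P)$ be the mutual information across $n$ channel uses with input law $P$. A linear code $\mathcal B\subseteq\mathbb F_2^n$ is identified with its uniform distribution. Its *deficiency* is

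$$D_{\mathcal B}=nC-I(\mathcal B)\ge0 .$$

We write $D_{\mathcal B}(\tau)$ for the deficiency over the binary symmetric channel (BSC) of capacity $\tau$. It is well known that the BSC is the worst case [14]:

$$D_{\mathcal B}\le D_{\mathcal B}(C). \tag{2}$$

Indeed, $W$ is a mixture of BSCs whose crossover probability is known to the receiver. By Mrs. Gerber's lemma [15], it conveys at least as much information as the BSC of capacity $C$ for every input bias. Replacing one coordinate at a time gives (2).

### B. Product Codes

The row code $\mathcal C$ has a uniformly random $k\times n$ generator matrix. The column code has an independent, uniformly random $\ell\times m$ generator matrix with columns $\mathbf a_1,\dots,\mathbf a_m$. The product code has length $N=mn$ and carries $K=k\ell$ bits.

Row encoding turns the message into $U=(U_1,\dots,U_\ell)\in\mathcal C^\ell$. The $t$-th transmitted row is

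$$\mathbf a_tU=\sum_{j}a_{t,j}U_j\in\mathcal C,$$

and it is received as $Y_t$. We denote by $\bar P$ the ML block error probability averaged over the ensemble.

Throughout the paper,

$$n\to\infty,\qquad k/n\to\rho\in(C,1),\qquad \log m=o(n),$$

and inequalities are asserted for all large $n$. Set

$$\theta=nC/k,\qquad \theta_1=(1+C/\rho)/2 ,$$

so that $\theta<\theta_1<1$. The rate equals the capacity when $\ell=\theta m$. The letters $c$ and $A$ denote positive constants that may change from line to line. They depend only on $W$, $\rho$ and the parameters $\varepsilon,\eta$ introduced below.

Let $i_t$ be the sum of the information densities of the first $t$ rows, and let $G_t=i_t-tnC$. Since $\iota$ has exponential moments,

$$\mathbb E\,e^{uG_t/\sqrt N}\le A\qquad(|u|\le1,\ t\le m). \tag{3}$$

We also use the standard converse (see [4]). Every code with $2^K$ words of length $N$ has error probability at least

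$$\Pr(i_m\le K-\log N)-1/N. \tag{4}$$

### C. Sums of Random Vectors

The entropic Ruzsa distance of random vectors $X,X'$ over $\mathbb F_2$ is

$$d[X;X']=H(\tilde X+\tilde X')-\tfrac12H(X)-\tfrac12H(X'),$$

where $\tilde X,\tilde X'$ are independent copies. It depends only on the two laws and is invariant under translations. Two published results are needed.

*Polynomial Freiman–Ruzsa theorem* [12, Theorem 1.8]. If $X$ takes values in a finite $\mathbb F_2$-vector space, there is a subspace $\mathcal B$ with $d[X;\mathcal B]\le6\,d[X;X]$.

*Entropic Balog–Szemerédi–Gowers lemma* [12, Lemma A.2], after [16]. For jointly distributed $X,X'$ and $S=X+X'$,

$$\sum_s\Pr(S=s)\,d[(X|S=s);(X'|S=s)]\le3I(X;X')+2H(S)-H(X)-H(X'). \tag{5}$$

**Lemma 1.** For every distribution $P$ on $\mathcal C$ there is a subspace $\mathcal B\subseteq\mathcal C$ with

$$|H(P)-\dim\mathcal B|\le12\,d[P;P],\qquad I(P)\ge I(\mathcal B)-12\,d[P;P].$$

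*Proof.* Take $\mathcal B$ from the Freiman–Ruzsa theorem. Let $X\sim P$, and let $X'$ be uniform on $\mathcal B$ and independent of $X$. The numbers $H(X+X')-H(X)$ and $H(X+X')-H(X')$ are nonnegative, and their sum is at most $12\,d[P;P]$. This gives the first claim.

If $Y$ is the output for the input $X+X'$, channel symmetry gives

$$I(\mathcal B)=I(X';Y|X)\le I(X,X';Y)=I(X';Y)+I(P).$$

Finally, $I(X';Y)\le I(X';X+X')=H(X+X')-H(X)$. ∎

## III. Subcodes of the Row Code

### A. Analysis over the Binary Symmetric Channel

Parametrize the BSC with crossover probability $p$ by $b=(1-2p)^2$. Its capacity is $\tau=\varphi(b)$, where

$$\varphi(y)=1-h\Big(\frac{1-\sqrt y}2\Big)=\sum_{q\ge1}c_qy^q,\qquad c_q=\frac1{2q(2q-1)\ln2}.$$

Let $X$ be uniform on a linear code $\mathcal B$, and let $Y$ be the channel output. For a coordinate $x$, put

$$M_x=\mathbb E[(-1)^{X_x}\mid Y_{\sim x}],\qquad \mu_x=\mathbb EM_x^2,$$

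where $Y_{\sim x}$ omits coordinate $x$. The following proof starts from the usual series expansion of extrinsic information (see [17]).

**Theorem 1.** For every binary linear code $\mathcal B$ and every $\tau\in(0,1)$,

$$\tau D_{\mathcal B}'(\tau)-D_{\mathcal B}(\tau)\ge\frac{b^2(1-b)}3\sum_x\mu_x(1-\mu_x),\qquad D'_{\mathcal B}(\tau)\le\sum_x\mu_x .$$

In particular, $D_{\mathcal B}(\tau)/\tau$ is nondecreasing.

*Proof.* Let $\psi(y)=y\varphi'(y)$. We have $D_{\mathcal B}(\tau)=n-H(Y)$ and $H(Y_x|Y_{\sim x})=1-\mathbb E\varphi(bM_x^2)$. Differentiating one coordinate at a time gives

$$D'_{\mathcal B}(\tau)=\sum_xg_x,\qquad g_x=\frac{\mathbb E\psi(bM_x^2)}{\psi(b)}\le\mu_x . \tag{6}$$

Let $\mu_{x,q}(b)=\mathbb EM_x^{2q}$. Linearity of the code implies

$$\mu_{x,q}(bb')\le\mu_{x,q}(b)\,\mu_{x,q}(b'). \tag{7}$$

To see this, take independent transmissions $(X,Y)$ and $(X',Y')$ with parameters $b$ and $b'$. Then $(X+X',Y+Y')$ is a transmission of the same code with parameter $bb'$. The conditional mean of $(-1)^{X_x+X'_x}$ given both $Y_{\sim x}$ and $Y'_{\sim x}$ is $M_xM'_x$. Conditioning only on their sum and applying Jensen's inequality proves (7).

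By (7), $\mu_{x,q}(z)\le\mu_{x,q}(b)^j$ for $z\le b^j$. Integrating (6) over the intervals $[b^{j+1},b^j]$, $j\ge1$, yields

$$D_{\mathcal B}(\tau)=\sum_{x,q}c_q\int_0^b\mu_{x,q}(z)\,d(z^q)\le\sum_{x,q}c_qb^qF_q(\mu_{x,q}(b)),\qquad F_q(u)=\frac{u(1-b^q)}{1-ub^q}.$$

Since $\tau=\sum_qc_qb^q$, it follows that

$$\tau D'_{\mathcal B}(\tau)-D_{\mathcal B}(\tau)\ge\sum_{x,q}c_qb^q\big[g_x-F_q(\mu_{x,q}(b))\big]. \tag{8}$$

We show that every bracket is nonnegative. The function

$$\omega(y)=2\ln 2\,\frac{(1-y)\psi(y)}y=1-\sum_{q\ge1}\Big(\frac1{2q-1}-\frac1{2q+1}\Big)y^q$$

is positive and decreasing on $[0,1)$. Hence

$$\frac{y^q}{(1-y^q)\psi(y)}=\frac{2\ln2}{\omega(y)}\cdot\frac{y^{q-1}}{1+y+\dots+y^{q-1}}$$

is increasing. Comparing its values at $y=bM_x^2$ and $y=b$ gives $F_q(M_x^{2q})\le\psi(bM_x^2)/\psi(b)$. As $F_q$ is convex, $F_q(\mu_{x,q}(b))\le g_x$.

For $q=1$, convexity of $\psi$ gives more:

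$$g_x\ge\frac{\psi(b\mu_x)}{\psi(b)}=F_1(\mu_x)\frac{\omega(b\mu_x)}{\omega(b)} .$$

We have $F_1(\mu_x)\ge(1-b)\mu_x$, $\omega(b)\le1$ and $\omega(b\mu_x)-\omega(b)\ge\frac23b(1-\mu_x)$. Thus the bracket for $q=1$ is at least $\frac23b(1-b)\mu_x(1-\mu_x)$. Inserting this in (8) and using $c_1>1/2$ completes the proof. ∎

**Example 1.** The SPC code of length $n$ has deficiency $\varphi(b^n)$. The $n$-dimensional product of such codes, studied in [3], has length $N=n^n$ and contains $N/n$ disjoint rows. Its deficiency over the BSC is therefore at least $(N/n)\varphi(b^n)=N^{1-o(1)}$, far above the scale $\sqrt N$ of (1). This is why stronger component codes are considered here.

### B. Analysis over Binary Memoryless Symmetric Channels

For a set $\mathcal T$ of coordinates, let $r(\mathcal T)$ be the dimension of the projection of $\mathcal C$ onto $\mathcal T$. The next lemma is proved in the appendix.

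**Lemma 2.** There is $\delta=\delta(\rho)>0$ such that, for every fixed $\eta\in(0,\rho)$, the row code has the following properties with probability at least $1-2^{-cn}$.

- (G1) It has dimension $k$ and minimum distance at least $\delta n$.
- (G2) $D_{\mathcal C}(\rho-\eta)\le2^{-cn}$.
- (G3) $r(\mathcal T)\ge(1-\eta)\min\{|\mathcal T|,k\}$ for all $\mathcal T$.

Such a code is called *$\eta$-good*.

**Theorem 2.** For every sufficiently small $\varepsilon>0$ there are $\eta,\gamma>0$ such that the following holds. If $\mathcal C$ is $\eta$-good and $\mathcal B\subseteq\mathcal C$ is a subspace of codimension $s$, then

$$D_{\mathcal B}\le\begin{cases}\theta s+2^{-cn},&\dim\mathcal B<\varepsilon k,\\(\theta-\gamma)s+2^{-cn},&\dim\mathcal B\ge\varepsilon k.\end{cases}$$

*Proof.* By (2), we may assume that $W$ is a BSC. Let $j=\dim\mathcal B$.

Suppose first that $j<\varepsilon k$. The equivocation of $\mathcal B$ is $\mathbb E\log(1+\Lambda)$, where $\Lambda$ is the sum of the likelihood ratios of the wrong codewords. Since $\ln(1+\Lambda)\le\sqrt\Lambda$, it is at most $2^{j+1}Z^{\delta n}$. For small $\varepsilon$ this is at most $2^{-cn}$. Hence $D_{\mathcal B}\le\theta k-j+2^{-cn}\le\theta s+2^{-cn}$.

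Now let $j\ge\varepsilon k$. Passing to a subspace $\mathcal B'$ of codimension $s'$ lowers the mutual information by at most $s'$. So (G2) and Theorem 1 give

$$\frac{D_{\mathcal B'}(\tau)}\tau\le\frac{s'+2^{-cn}}{\rho-\eta}\qquad(\tau\le\rho-\eta). \tag{9}$$

This settles $s=0$. For $s\ge1$ we claim that, if $\eta$ is small enough,

$$D_{\mathcal B}(C)\le Cs(1/\rho-\eta).$$

The theorem then follows with $\gamma=C\eta/2$, because $\theta\to C/\rho$.

Assume that the claim fails. Write $o_\eta(1)$ for quantities that tend to zero with $\eta$, uniformly in $\mathcal B$ and in large $n$. By monotonicity and (9),

$$D_{\mathcal B}(\tau)/\tau=s(1/\rho+O(\eta))\quad\text{on }[C,(C+\rho)/2]. \tag{10}$$

Thus the derivative of $D_{\mathcal B}(\tau)/\tau$ is $O(\eta s)$ at some point $\tau$ of this interval. At that point, Theorem 1 gives

$$\sum_x\mu_x(1-\mu_x)=O(\eta s),\qquad\sum_x\mu_x\ge s(1/\rho-\eta).$$

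The coordinates with $\mu_x<1-\sqrt\eta$ contribute $O(\sqrt\eta\,s)$ to the second sum. We can therefore choose a set $\mathcal T$ on which $\mu_x\ge1-\sqrt\eta$, with

$$(1/\rho-o_\eta(1))\,s\le|\mathcal T|\le2s/\rho .$$

These bits are almost determined by the output:

$$H(X_{\mathcal T}|Y)\le\sum_{x\in\mathcal T}(1-\varphi(\mu_x))=o_\eta(1)\,s .$$

Let $\mathcal B'$ consist of all words of $\mathcal C$ that vanish on $\mathcal T$. Its codimension is $r=r(\mathcal T)$. The entropy $H(X|Y,X_{\mathcal T})$ is the equivocation of $\mathcal B\cap\mathcal B'$, which is at most that of $\mathcal B'$. Hence

$$k-s-n\tau+D_{\mathcal B}(\tau)\le o_\eta(1)\,s+k-r-n\tau+D_{\mathcal B'}(\tau).$$

By (9) and (10), this says that $(r-s)(1-\tau/\rho)\le o_\eta(1)\,s$. Thus $r\le(1+o_\eta(1))s$.

On the other hand, (G3) and $s\le(1-\varepsilon)k$ give

$$r\ge(1-o_\eta(1))\min\Big\{\frac1\rho,\frac1{1-\varepsilon}\Big\}\,s .$$

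For small $\eta$ the two bounds contradict each other. ∎

Since $\gamma$ may be decreased, we assume from now on that $\gamma\le\min\{C/\rho,\,1-C/\rho\}/12$.

## IV. Row-by-Row Evolution of the Deficiency

In this section the row code is fixed and satisfies (G1), and $U$ is uniform on $\mathcal C^\ell$. Let

$$\mathcal F_t=(\mathbf a_1,\dots,\mathbf a_t,Y_1,\dots,Y_t),$$

and let $\nu_t$ be the posterior law of $U$ given $\mathcal F_t$. Put $H(t,\ell)=H(U|\mathcal F_t)$, with $H(t,\ell)=0$ for $\ell\le0$, and define

$$D(t,\ell)=H(t,\ell)-k\ell+tnC\ge0 .$$

Let $f_t$ be the density of $(Y_1,\dots,Y_t)$ given $\mathbf a_1,\dots,\mathbf a_t$ with respect to $\bar W^{tn}$, evaluated at the received array. Bayes' rule gives

$$S_t:=-\log\nu_t(U)=k\ell-i_t+\log f_t,\qquad D(t,\ell)=\mathbb E\log f_t . \tag{11}$$

Also $\Pr(f_t\le2^{-z})\le2^{-z}$, and so $\mathbb E(\log f_t)_-\le2$.

### A. A Recursion

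For $\mathbf v\in\mathcal C^\ell$, let $\Lambda_t(\mathbf v)=\nu_t(U+\mathbf v)/\nu_t(U)$ be the likelihood ratio. The rank of $\mathbf v$ is its rank as an $\ell\times n$ matrix.

**Lemma 3.** There is $\varepsilon_0\in(0,1)$, depending only on $W$ and $\rho$, such that for $t\ge n/4$ and $1\le\ell\le\theta_1t$,

$$\Pr\Big(\sum_{0<\operatorname{rank}\mathbf v\le\varepsilon_0k}\Lambda_t(\mathbf v)\ge1\Big)\le2^{-cn}.$$

*Proof.* By the Gilbert–Varshamov argument, the code with columns $\mathbf a_1,\dots,\mathbf a_t$ has dimension $\ell$ and distance at least $\delta_1t$, except with probability $2^{-ct}$. Here $\delta_1>0$ depends only on $\theta_1$. On this event, each $\mathbf v\ne0$ is encoded into an array of weight at least $\delta\delta_1nt$.

The sum has at most $2^{\varepsilon_0k(\ell+k)}\le2^{5\varepsilon_0nt}$ terms. Its square root therefore has mean at most $2^{5\varepsilon_0nt}Z^{\delta\delta_1nt}$. Choose $\varepsilon_0$ small and apply Markov's inequality. ∎

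Fix a small $\varepsilon\le\varepsilon_0/8$, take $\eta,\gamma$ from Theorem 2, and let $\mathcal C$ be $\eta$-good. Set

$$\kappa=(1-4\varepsilon/\varepsilon_0)^{-1},\qquad L=36(2+1/\varepsilon),$$

and define the differences

$$\nabla D(t,\ell)=D(t,\ell-1)-D(t,\ell),$$

$$\nabla^2D(t,\ell)=D(t,\ell-1)-2D(t,\ell)+D(t,\ell+1).$$

**Lemma 4.** We have $0\le\nabla D\le k$. For $\alpha\in\{\theta,\theta-\gamma\}$, define $e_\alpha$ by

$$D(t+1,\ell)=D(t,\ell)+\alpha\nabla D(t,\ell)+L\nabla^2D(t,\ell)+e_\alpha(t,\ell). \tag{12}$$

Then $|e_\alpha|\le An$ for all integers $\ell$, and $e_\theta\le2^{-cn}+n2^{-\ell}$ for $\ell\ge1$. If $t\ge n/4$ and $1\le\ell\le\theta_1t$, then

$$e_{\theta-\gamma}(t,\ell)\le\kappa\gamma k\Pr\big(i_t\ge k(\ell-3)\big)+2^{-cn}+n2^{-\ell}.$$

*Proof.* Let $\ell\ge1$. Write $P_{\mathbf a}$ for the posterior law of $\mathbf aU$ given $\mathcal F_t$, and $P$ for that of $U_1$. The model is invariant under a change of basis of $\mathbb F_2^\ell$. Hence, for every fixed $\mathbf a\neq0$, the random law $P_{\mathbf a}$ is distributed like $P$.

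Revealing one message row and removing its contribution by channel symmetry leaves the model with $\ell-1$ message rows. Therefore

$$\mathbb EH(P)=H(t,\ell)-H(t,\ell-1)=k-\nabla D(t,\ell). \tag{13}$$

For $\ell\le0$ we have $\nabla D=k$. This proves $0\le\nabla D\le k$. One more received row changes $D$ by at most $n$, so $|e_\alpha|\le An$.

Consider next the model with $\ell+1$ message rows. Conditionally on $\mathcal F_t$, apply (5) to $X=U_1$ and $X'=U_1+U_{\ell+1}$, and take expectations. The three entropies on the right cancel by basis invariance. The mutual information equals

$$[H(t,\ell+1)-H(t,\ell)]-[H(t,\ell)-H(t,\ell-1)]=\nabla^2D(t,\ell).$$

Given $\mathcal F_t$ and $S=U_{\ell+1}$, the law of $X$ is distributed like $P$, and $X'$ is a translate of $X$. Thus

$$\mathbb E\,d[P;P]\le3\nabla^2D(t,\ell). \tag{14}$$

Take $\mathcal B$ from Lemma 1 and write $\vartheta=12\,d[P;P]$. If $\dim\mathcal B<\varepsilon k$, then $H(P)<2\varepsilon k$ or $\vartheta\ge\varepsilon k$. Theorem 2 therefore gives

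$$nC-I(P)\le\alpha(k-H(P))+(\theta-\alpha)k\,\mathbf 1\{H(P)<2\varepsilon k\}+(2+1/\varepsilon)\vartheta+2^{-cn}.$$

The next vector $\mathbf a_{t+1}$ is zero with probability $2^{-\ell}$, so

$$D(t+1,\ell)-D(t,\ell)\le nC-\mathbb EI(P)+n2^{-\ell}.$$

Together with (13) and (14), this yields

$$e_\alpha(t,\ell)\le(\theta-\alpha)k\Pr(H(P)<2\varepsilon k)+2^{-cn}+n2^{-\ell}. \tag{15}$$

It remains to bound the probability in (15). Let $\mathbf a$ be a fresh uniform vector and let $\pi=P_{\mathbf a}(\mathbf aU)$. Then

$$\mathbb E_{\mathbf a}\pi=\sum_{\mathbf v}\nu_t(U+\mathbf v)\,2^{-\operatorname{rank}\mathbf v}.$$

If $i_t<k(\ell-3)$ and $f_t>2^{-k}$, then $\nu_t(U)\le2^{-2k}$ by (11). Outside the event of Lemma 3, it follows that $\mathbb E_{\mathbf a}\pi\le2^{1-2k}+2^{-\varepsilon_0k}$. Hence

$$\Pr(\pi\ge2^{-\varepsilon_0k/2})\le\Pr(i_t\ge k(\ell-3))+2^{-cn}.$$

Given $(\mathcal F_t,\mathbf a)$, the variable $-\log\pi$ has mean $H(P_{\mathbf a})$. If this mean is below $2\varepsilon k$, then $\pi\ge2^{-\varepsilon_0k/2}$ with conditional probability at least $1/\kappa$. Therefore

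$$\Pr(H(P)<2\varepsilon k)\le\Pr(H(P_{\mathbf a})<2\varepsilon k)\le\kappa\Pr(\pi\ge2^{-\varepsilon_0k/2}),$$

which completes the proof. ∎

**Remark 1.** Equation (12) is a discrete transport equation with diffusion. Each new row moves the capacity threshold $\ell=\theta t$ by $\theta$. Deficiency is created only where decoding is already possible, and it travels at the smaller speed $\theta-\gamma$. It therefore cannot accumulate at the threshold.

### B. Asymptotic Analysis

**Theorem 3.** Let $\Delta=k\ell-NC$.

(a) If $m\ge n/2$ and $\Delta\ge0$, then

$$D(m,\ell)\le A\sqrt N\,e^{-c\Delta/\sqrt N}+2^{-cn}.$$

(b) If $m/n\to\infty$ and $\Delta/\sqrt N$ has a finite limit, then

$$D(m,\ell)\le\kappa\,\mathbb E(i_m-k\ell)_++o(\sqrt N).$$

*Proof.* We average (12) against a smooth weight. For $\lambda\in(0,1]$, let $\xi$ be an independent random variable whose density $w(y)$ is proportional to $1/\cosh(\lambda y)$. Then

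$$|w'|\le\lambda w,\qquad|w''|\le\lambda^2w,\qquad\Pr(|\xi|>y)\le2e^{-\lambda y}.$$

By Taylor's theorem, with $L_1=8(L+1)$ and for every $\alpha\in[0,1]$,

$$(1-\alpha)w(y)+\alpha w(y+1)+L[w(y+1)-2w(y)+w(y-1)]\le(1+L_1\lambda^2)\,w(y+\alpha).$$

Let $\alpha_t=\theta$ for $t<m/2$ and $\alpha_t=\theta-\gamma$ otherwise. Define

$$x_m=\ell,\qquad x_t=x_{t+1}-\alpha_t,\qquad\Psi_t=\mathbb ED(t,\lfloor x_t+\xi\rfloor).$$

Evaluate (12) at $\lfloor x_{t+1}+\xi\rfloor$, average, and move the differences onto $w$. Since $D\ge0$, we get

$$\Psi_{t+1}\le(1+L_1\lambda^2)\Psi_t+\mathbb E\,e_{\alpha_t}(t,\lfloor x_{t+1}+\xi\rfloor). \tag{16}$$

For $t=m-s\ge m/2$ we have $x_{t+1}=\ell-(\theta-\gamma)(s-1)$. After averaging over $\xi$, the probability appearing in Lemma 4 is then at most

$$p_s=\Pr(G_{m-s}-k\xi\ge\Delta+\gamma ks-4k).$$

*Part (a).* We may assume $\ell\le(\theta+\gamma)m$. Indeed, $D$ is nonincreasing in $\ell$, and the asserted bound at $\ell=\lfloor(\theta+\gamma)m\rfloor$ is already of the form $2^{-cn}$. We have

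$$x_t=\theta t+(\ell-\theta m)+\gamma\min\{m-t,\lfloor m/2\rfloor\}\ge x_0\ge\gamma m/3 .$$

If $|\xi|\le\gamma m/4$, then $\lfloor x_{t+1}+\xi\rfloor\ge\gamma m/13$. For $t\ge m/2$, this integer is also at most $(\theta+5\gamma)t\le\theta_1t$. So the sharper bounds of Lemma 4 apply on this event, and elsewhere we use $|e_\alpha|\le An$.

Furthermore, $D(0,\ell')=k(\ell')_-$ for every integer $\ell'$, so $\Psi_0\le A(k/\lambda)e^{-\lambda\gamma m/4}$.

Choose $\lambda=\lambda_0\sqrt{n/m}$ with a small constant $\lambda_0$. Then $\lambda^2m=\lambda_0^2n$ and $\lambda m\ge\lambda_0n/2$. Iterating (16) gives

$$\Psi_m\le\kappa\gamma k\sum_{1\le s\le m/2}e^{L_1\lambda^2s}p_s+AN e^{L_1\lambda_0^2n}\big(2^{-cn}+e^{-\lambda_0\gamma n/8}\big).$$

The constant $c$ here does not depend on $\lambda_0$, and $\log N=o(n)$. The last term is therefore exponentially small in $n$ when $\lambda_0$ is small.

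To bound $p_s$, use the exponential Markov inequality with parameter $\lambda/(2k)$. This parameter lies between $\lambda_0/(2\sqrt N)$ and $1/\sqrt N$. By (3) and $\mathbb Ee^{-\lambda\xi/2}\le A$,

$$p_s\le A\,e^{-\lambda_0\Delta/(2\sqrt N)}\,e^{-\lambda\gamma s/2}.$$

If $L_1\lambda\le\gamma/4$, the first term is thus at most $A(k/\lambda)e^{-\lambda_0\Delta/(2\sqrt N)}$, and $k/\lambda=O(\sqrt N)$. Finally, $D(m,\ell)\le2\Psi_m$, because $D$ is nonincreasing in $\ell$ and $\Pr(\xi\le0)=1/2$.

*Part (b).* Let $r=\sqrt{m/n}$, so that $\sqrt N=nr$, and let $\Delta/\sqrt N\to z$. Take $\lambda=r^{-3/4}$ and $T=\lfloor\beta r\rfloor$, with $\beta$ a large constant. Iterate (16) over the last $T$ steps only. Since $\lambda^2T\to0$, $\lambda m\to\infty$ and $Tn=O(\sqrt N)$,

$$\Psi_m\le(1+o(1))\Big(\Psi_{m-T}+\kappa\gamma k\sum_{s=1}^Tp_s\Big)+o(\sqrt N).$$

The function $D$ is $k$-Lipschitz in $\ell$, and $k(1+\mathbb E|\xi|)=o(\sqrt N)$. Hence $\Psi_m=D(m,\ell)+o(\sqrt N)$. For the same reason, part (a) applied to $m-T$ rows gives

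$$\Psi_{m-T}\le A\sqrt N e^{-c(z+\gamma\rho\beta)}+o(\sqrt N).$$

By the central limit theorem,

$$\frac{\gamma k}{\sqrt N}\sum_{s=1}^Tp_s\longrightarrow\int_0^{\gamma\rho\beta}Q\Big(\frac{z+y}{\sqrt V}\Big)dy .$$

The same integral over $(0,\infty)$ is the limit of $\mathbb E(i_m-k\ell)_+/\sqrt N$. Letting $\beta\to\infty$ proves the claim. ∎

## V. Maximum-Likelihood Decoding of Product Codes

### A. Finite-Length Performance of Product Codes

Theorem 3 controls an entropy. To pass to block errors, we form a list from most of the rows and use the remaining rows to select from it.

**Lemma 5.** There is $c_0>0$, depending only on $W$ and $\rho$, such that the following holds. Let $\mathcal C$ satisfy (G1), and let $m\ge n$, $\ell\le\theta_1m$ and $1\le g<m$. Then the ML error probability, averaged over the column code, is at most

$$\Pr(S_{m-g}>c_0ng/2)+2^{-cn}.$$

*Proof.* Put $t=m-g$ and $y=c_0ng/2$. List the messages with $\nu_t\ge2^{-y}$, and output the listed message that is most likely given all $m$ rows. The ML decoder is at least as good as this one.

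Suppose $S_t\le y$, so that $U$ is listed. An error requires a listed $U+\mathbf v\neq U$ with $\Lambda_m(\mathbf v)\ge1$. Lemma 3 excludes $\operatorname{rank}\mathbf v\le\varepsilon_0k$, except with probability $2^{-cn}$.

For any other $\mathbf v$ we have $\Lambda_t(\mathbf v)\le2^y$. The last $g$ rows must therefore contribute a likelihood ratio of at least $2^{-y}$. Given $(U,\mathcal F_t)$, the square root of this ratio has mean at most

$$(2^{-\varepsilon_0k}+Z^{\delta n})^g\le2^{-c_0ng}$$

for a suitable $c_0$. The list has at most $2^y$ members, so the total probability is at most $2^{3y/2-c_0ng}=2^{-c_0ng/4}$. ∎

**Theorem 4.** Consider the random product ensemble over a BMS channel, with $k/n\to\rho\in(C,1)$, $m\ge n$ and $\log m=o(n)$.

(a) There are $A,c>0$, depending only on $W$ and $\rho$, such that for every fixed $z>0$,

$$K\le NC-z\sqrt N\quad\Longrightarrow\quad\limsup_{n\to\infty}\bar P\le Ae^{-cz}.$$

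(b) If $m/n\to\infty$, then for every fixed real $z$,

$$K=NC-z\sqrt{NV}+o(\sqrt N)\quad\Longrightarrow\quad\bar P\to Q(z).$$

*Proof.* By Lemma 2, for each fixed $\varepsilon$ we may assume that the row code is $\eta$-good.

*Part (a).* Fix one admissible $\varepsilon$. Revealing a message row cannot increase the error probability, so we may assume $K>NC-z\sqrt N-k$. Put $u=c_0z/8$. By enlarging $A$, we may also assume $u\ge1$. Let

$$t=\Big\lfloor\frac{K-u\sqrt N}{nC}\Big\rfloor,\qquad g=m-t .$$

Then $g=o(m)$ and $c_0ng/2\ge4u\sqrt N$. Since $n\le\sqrt N$, we also have

$$u\sqrt N\le K-tnC\le2u\sqrt N .$$

By (11), the event $S_t>c_0ng/2$ implies $-G_t>u\sqrt N$ or $\log f_t>u\sqrt N$. The first event has probability at most $Ae^{-u}$ by (3). By Theorem 3(a), the second has probability at most

$$\frac{D(t,\ell)+2}{u\sqrt N}\le Ae^{-cu}+o(1).$$

Lemma 5 gives the result.

*Part (b).* Fix $\zeta\in(0,1)$, and let $g=\lceil\zeta\sqrt N/n\rceil$ and $t=m-g$. Theorem 3(b), applied to $t$ rows, gives

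$$\mathbb ES_t=D(t,\ell)+\mathbb E(K-i_t)\le\mathbb E(K-i_t)_++(\kappa-1)\mathbb E(i_t-K)_++o(\sqrt N).$$

On the event $i_t<K$, (11) gives $S_t\ge K-i_t-(\log f_t)_-$. Subtracting this contribution leaves

$$\mathbb E[S_t\mathbf 1\{i_t\ge K\}]\le(\kappa-1)\,O(\sqrt N)+o(\sqrt N),$$

where the implied constant depends only on $W$ and $z$. Since $S_t\ge0$, Lemma 5 and Markov's inequality give

$$\limsup\bar P\le Q\big(z-\zeta C/\sqrt V\big)+O\Big(\frac{\kappa-1}{c_0\zeta}\Big).$$

Let $\varepsilon\to0$, so that $\kappa\to1$, and then let $\zeta\to0$. The matching lower bound follows from (4). ∎

**Example 2.** Take a BSC of capacity $1/2$ and two random codes of the same length $n$, both of rate close to $1/\sqrt2$. Each row and each column is far above capacity. Even so, for any fixed target error probability, the product code meets the target once $\ell$ is a bounded number below $NC/k$. By (4), every code family needs a gap of this order when the target is below $1/2$.

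### B. Finite-Length Performance of Concatenated Ensembles

Following the concatenation in [3], we now add a high-rate outer code. Its encoder is a uniformly random linear map from $K_0$ information bits to the $K$ input bits of the product code.

**Theorem 5.** Let $k/n\to\rho\in(C,1)$, $m\ge n$ and $\log m=o(n)$. There is a constant $A_0$ such that, if $K\ge NC+A_0\sqrt N\log N$, the average ML error probability of the concatenated ensemble is at most

$$\mathbb E\min\{1,2^{K_0+1-i_m}\}+O(1/N). \tag{17}$$

Consequently, every fixed $P_e\in(0,1)$ is attained with

$$K_0=NC-\sqrt{NV}\,Q^{-1}(P_e)-O(1)$$

and with outer redundancy $K-K_0=O(\sqrt N\log N)$.

*Proof.* The row code fails to be $\eta$-good with probability $2^{-cn}=o(1/N)$. For a good row code and large $A_0$, Theorem 3(a) gives $D(m,\ell)\le N^{-2}$.

The quantity $D(m,\ell)$ is the average relative entropy between the output law of the product code and $\bar W^N$. The probability of $f_m>2$ is at most twice their average total variation distance. By Pinsker's inequality, it is at most $2/N$.

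By symmetry, assume that the zero message is sent, and count ties as errors. Each wrong message is mapped to a uniform $\mathbf v\in\mathcal C^\ell$, independent of the noise. By (11), its mean likelihood ratio is

$$\mathbb E_{\mathbf v}\Lambda_m(\mathbf v)=2^{-i_m}f_m .$$

Markov's inequality and the union bound give the error bound $\mathbb E\min\{1,2^{K_0-i_m}f_m\}$, which proves (17).

The expectation in (17) equals $\Pr(i_m\le K_0+1-\log\Upsilon)$, where $\Upsilon$ is independent and uniform on $(0,1)$. By the Berry–Esseen theorem, it is

$$Q\Big(\frac{NC-K_0}{\sqrt{NV}}\Big)+O(N^{-1/2}).$$

The last assertion follows by taking the smallest admissible $\ell$. ∎

## VI. Conclusions

Under ML decoding, products of two random linear codes have the optimal scaling exponent on every BMS channel. They attain the channel dispersion when the array is elongated. With a high-rate outer code, they come within $O(\log N)$ bits of the best codes for square arrays as well. In this asymptotic sense, the finite-length loss observed in [3] is not forced by the product structure.

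For a bounded aspect ratio without an outer code, the argument gives the order of the second term in (1), but not its constant. The results also provide neither explicit component codes nor an efficient decoder.

## Appendix

### Proof of Lemma 2

Property (G1) is the Gilbert–Varshamov bound, for any $\delta<1/2$ with $h(\delta)<1-\rho$.

For (G2) we use the standard soft-covering computation. Send the zero word over the BSC of capacity $\rho-\eta$, and let $i$ be the information density of these $n$ channel uses. Every nonzero message has a uniform codeword that is independent of the output. Jensen's inequality therefore gives

$$\mathbb ED_{\mathcal C}(\rho-\eta)\le\mathbb E\log(1+2^{i-k})\le2^{1-\eta n/4}+(n+1)\Pr(i>k-\eta n/4).$$

The right-hand side is exponentially small by Hoeffding's inequality. Markov's inequality gives (G2).

For (G3) it suffices to consider $|\mathcal T|=z$ with $1\le z\le k$. Put $j=\lfloor\eta z\rfloor+1$. If $r(\mathcal T)<(1-\eta)z$, then some $j$ of the generator columns in $\mathcal T$ lie in the span of the other $z-j$. This has probability at most $2^z2^{-j(k-z+j)}$.

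Since $k-z+j\ge\eta k$, the total failure probability is at most

$$\sum_{z=1}^k(2n)^z\,2^{-\eta k\max\{1,\eta z\}}\le2^{-cn}. \qquad∎$$
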